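\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{The outer automorphism group of Hall's universal group is simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F28, 20F50; Secondary 03C60, 20B27, 20E32}
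\keywords{locally finite groups, existentially closed groups, automorphism groups, simple groups, amalgamation}

\begin{abstract}
We determine the normal subgroups of the automorphism group of Hall's universal locally finite group $\bbH$: they are $1$, $\Inn(\bbH)$ and $\Aut(\bbH)$. Moreover, if $g$ is any non-inner automorphism, then every automorphism is a product of eight conjugates of $g^{\pm1}$. We also list all the subgroups of $\Aut(\bbH)$ with fewer than continuum many conjugates. The simplicity theorem holds, with the same bound, for every countable existentially closed group and for the $\kappa$-existentially closed groups of regular cardinality $\kappa$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

Our general reference for locally finite groups is Kegel--Wehrfritz \cite{KW}.

\begin{definition}\label{hall}
\emph{Hall's universal group} $\bbH$ is the countable locally finite group such that:
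\begin{enumerate}
\item[(a)] every finite group embeds into $\bbH$;
\item[(b)] every isomorphism between finite subgroups of $\bbH$ is induced by an inner automorphism.
\end{enumerate}
\end{definition}

Hall \cite{Ha} proved that this group exists and is unique. It is the only countable existentially closed locally finite group. It is simple, and it has continuum many automorphisms.

Questions on $\Aut(\bbH)$ go back to \cite[Question VI.5]{KW} and to Hickin \cite{Hi}. Hickin's questions were answered by Paolini--Shelah \cite{PS}. They proved that $\Aut(\bbH)$ has the strong small index property, that it is complete, and that $\Inn(\bbH)$ is its largest \emph{locally finite} normal subgroup. Song \cite{So} proved that $\Aut(\bbH)$ has ample generics. Rzepecki \cite{Rz} extended this to other groups with the analogue of \ref{hall}(b), and studied the uniform simplicity of those groups. To our knowledge the theorem on the locally finite radical is the strongest previous result on the following problem.

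\begin{problem}\label{prob}
What are the normal subgroups of $\Aut(\bbH)$? In particular, is $\Out(\bbH)=\Aut(\bbH)/\Inn(\bbH)$ simple?
\end{problem}

Simplicity theorems are known for many other homogeneous structures. See Truss \cite{Tr} for the random graph, Lascar \cite{La} for algebraically closed fields, Macpherson--Tent \cite{MT} for free amalgamation classes, and Tent--Ziegler \cite{TZ} for the Urysohn space. The general method of \cite{TZ} needs a stationary independence relation, and an automorphism which moves types maximally with respect to it. We do not know such a relation on $\bbH$.

Here we solve \ref{prob}, and also the parallel problem for the existentially closed groups of Scott \cite{Sc}.

\subsection{Amalgams and swaps}

Shelah \cite{Sh} found substitutes for free products in the class of locally finite groups. He used them to construct canonical closures, and uncountable existentially closed locally finite groups with no outer automorphisms. We apply two of them in the opposite situation, where there are many outer automorphisms.

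The first is a canonical amalgam over a finite subgroup. The permutational product of B.~H.~Neumann \cite{Ne} depends on a choice of coset representatives, and in \cite[\S2]{Sh} this dependence is removed by making all the choices at once. This lets us move a finite subgroup off itself, and amalgamate automorphisms, over any finite base.

The second is the definable type of an element $d$ which exchanges a group $B$ with a commuting copy of $B$; this is the scheme $\mathfrak s_{\rm cg}$ of \cite[\S2]{Sh}. We call such a $d$ a swap. The point is that the same $d$ is a swap for every subgroup of $B$. So the behaviour of an automorphism on a large $B$ can be read from a group $\langle A,d\rangle$ with $A$ fixed. In this way we show that a non-inner automorphism $g$ acts non-trivially on the centralizer of every finite subgroup.

We then follow Lascar \cite{La} in proving that a suitable word map sends each non-empty open set to a somewhere dense set. What is new is the reason for the density. If $u$ is inner then so is $[g,u]$, and such $u$ are dense. Near them the problem becomes one on conjugacy classes in centralizers inside $\bbH$. Thus we never need to control the group generated by a finite subgroup and its image under $g$.

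\subsection{The Results}

For a subgroup $A$ let $C(A)$ be its centralizer, and let $K(A)$ be the group of automorphisms fixing $A$ pointwise. We identify $\bbH$ with $\Inn(\bbH)$.

\begin{theorem}\label{A}
1) The normal subgroups of $\Aut(\bbH)$ are $1$, $\bbH$ and $\Aut(\bbH)$. So $\Out(\bbH)$ is simple.

\noindent
2) If $g\in\Aut(\bbH)$ is not inner, then every $h\in\Aut(\bbH)$ has the form
\[
h=[g,u_1]^{v_1}[g,u_2]^{v_2}[g,u_3]^{v_3}[g,u_4]^{v_4}
\]
with $u_i,v_i\in\Aut(\bbH)$. So $h$ is a product of eight conjugates of $g^{\pm1}$.

\noindent
3) If in part (2) we have $A^g=A$ and $h\in K(A)$ for a finite $A\le\bbH$, then we can choose $u_i,v_i\in K(A)$. So $K(A)/C(A)$ is simple for every finite $A\le \bbH$.
\end{theorem}

\begin{theorem}\label{B}
A subgroup $N$ of $\Aut(\bbH)$ has fewer than $2^{\aleph_0}$ conjugates iff, for some finite $A\le\bbH$, one of the following holds:
\begin{enumerate}
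\item[(a)] $N=A$;
\item[(b)] $C(A)\le N\le \mathbf N_{\bbH}(A)$;
\item[(c)] $K(A)\le N\le \mathbf N_{\Aut(\bbH)}(A)$.
\end{enumerate}
Here $\mathbf N$ denotes the normalizer.
\end{theorem}

\begin{definition}
Let $\mathbf K$ be a class of groups and $\kappa$ an infinite cardinal. A group $G\in\mathbf K$ is \emph{$\kappa$-existentially closed in $\mathbf K$} when every system of $<\kappa$ equations and inequations over $G$ which has a solution in an extension of $G$ from $\mathbf K$ has a solution in $G$.
\end{definition}

\begin{theorem}\label{C}
Let $\mathbf K$ be the class of all groups or the class of torsion-free groups. Let $\kappa\ge\aleph_0$ be regular, and let $G$ be $\kappa$-existentially closed in $\mathbf K$ and of cardinality $\kappa$. Then parts (1) and (2) of Theorem \ref{A} hold for $G$.
\end{theorem}

In particular $\Out(G)$ is simple for every countable existentially closed group $G$. On the groups with $\kappa>\aleph_0$ see Kegel--Kuzucuo\u{g}lu \cite{KK}.

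In \S1 we present the amalgam and isolate the properties of $\bbH$ which we use. In \S2 we deal with swaps and centralizers. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S3, \S4 and \S5 respectively.

\subsection{Preliminaries}

\begin{convention}
$G$ is a group with trivial center, of infinite regular cardinality $\kappa$. A subgroup is \emph{small} when it is generated by $<\kappa$ elements. For $G=\bbH$, small means finite.
\end{convention}

\begin{notation}
1) Maps act on the right, and $x^f$ is the image of $x$ under the automorphism $f$. In any group $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

\noindent
2) We identify $G$ with the normal subgroup $\Inn(G)$ of $\Aut(G)$. The two meanings of $x^f$ then agree, and $C(A)=K(A)\cap G$. The members of $\Aut(G)\setminus G$ are called \emph{outer}.

\noindent
3) We have $K(A)\cap K(B)=K(\langle A,B\rangle)$ and $K(A)^f=K(A^f)$. So the groups $K(A)$, for $A$ small, are a basis at $1$ for a Hausdorff group topology on $\Aut(G)$. For countable $G$ it is the topology of pointwise convergence.

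\noindent
4) A set $X$ is \emph{dense in} $V$ when $V$ is included in the closure of $X$. It is \emph{somewhere dense} when it is dense in some non-empty open set.
\end{notation}

By \ref{hall}, if $B\le\bbH$ and $E\ge B$ is a finite group, then $E$ embeds into $\bbH$ over $B$. We use this freely. The next fact is needed only in \S4.

\begin{fact}[Paolini--Shelah \cite{PS}]\label{sip}
If $N\le\Aut(\bbH)$ has index $<2^{\aleph_0}$, then $K(A)\le N\le\mathbf N_{\Aut(\bbH)}(A)$ for some finite $A\le\bbH$.
\end{fact}

The following goes back to Miller \cite{Mi}; we recall the standard matrix proof.

\begin{fact}\label{miller}
Let $l,m,n\in\{2,3,\ldots\}\cup\{\infty\}$. Some group has elements $y_1,y_2$ such that $y_1,y_2,y_1y_2$ have orders $l,m,n$ respectively. If $l,m,n$ are finite then the group can be chosen finite.
\end{fact}

\begin{proof}
Choose a field, finite if $l,m,n$ are finite, with elements $\alpha,\beta,\gamma$ of multiplicative orders $2l,2m,2n$. Let
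\[
y_1=\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad
y_2=\begin{pmatrix}\beta&0\\ \tau&\beta^{-1}\end{pmatrix}.
\]
The trace of $y_1y_2$ is $\alpha\beta+\tau+\alpha^{-1}\beta^{-1}$; choose $\tau$ so that it equals $\gamma+\gamma^{-1}$. The three matrices are diagonalizable, with eigenvalues $\alpha^{\pm1}$, $\beta^{\pm1}$ and $\gamma^{\pm1}$. So their images in ${\rm PSL}_2$ have the required orders.
\end{proof}

\section{Canonical amalgams}

We first give the part of the construction of \cite[\S2]{Sh} which we need. Then we list the properties of $\bbH$ on which \S2 and \S3 rely.

\subsection{Amalgamating Finite Groups}

\begin{definition}\label{try}
Let $B_1,B_2$ be finite groups with a common subgroup $A$.

\noindent
1) A \emph{try} is a pair $T=(T_1,T_2)$, where $T_\ell$ is a set of representatives of the cosets $bA$ in $B_\ell$ and $1\in T_\ell$. Let $\Omega_T=T_1\times T_2\times A$.

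\noindent
2) The group $B_\ell$ acts on $\Omega_T$ as follows. An element $b\in B_\ell$ replaces the coordinates $t_\ell,a$ of $(t_1,t_2,a)$ by the unique $t'_\ell\in T_\ell$ and $a'\in A$ with $t'_\ell a'=t_\ell ab$. It leaves $t_{3-\ell}$ unchanged.

\noindent
3) Let $\Omega$ be the disjoint union of the $\Omega_T$ over all tries $T$. Let $B_1\circ_AB_2$ be the subgroup of $\Sym(\Omega)$ generated by the images of $B_1$ and $B_2$.
\end{definition}

\begin{claim}\label{amalg}
1) $B_1\circ_AB_2$ is finite. The maps of $B_1,B_2$ into it are embeddings which agree on $A$, and their images intersect in the image of $A$.

\noindent
2) If $f_1\in\Aut(B_1)$ and $f_2\in\Aut(B_2)$ restrict to the same automorphism of $A$, then some automorphism of $B_1\circ_AB_2$ extends both.
\end{claim}

\begin{proof}
1) The set $\Omega$ is finite. Under both actions $A$ multiplies the last coordinate on the right. If $t_\ell\in T_\ell$ and $a_\ell\in A$, then $t_1a_1\in B_1$ maps $(1,1,1)\in\Omega_T$ to $(t_1,1,a_1)$, and $t_2a_2\in B_2$ maps it to $(1,t_2,a_2)$. So both actions are faithful, and these two elements act in the same way only if $t_1=t_2=1$ and $a_1=a_2$.

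\noindent
2) If $T$ is a try then so is $T'=(T_1^{f_1},T_2^{f_2})$. Let $\pi\in\Sym(\Omega)$ map $(t_1,t_2,a)\in\Omega_T$ to $(t_1^{f_1},t_2^{f_2},a^{f_1})\in\Omega_{T'}$. Applying $f_\ell$ to the equation $t'_\ell a'=t_\ell ab$ gives $(\omega b)\pi=(\omega\pi)b^{f_\ell}$ for $\omega\in\Omega$ and $b\in B_\ell$. So conjugation by $\pi$ is as required.
\end{proof}

\subsection{The Framework}

\begin{definition}\label{suit}
$G$ is \emph{suitable} when:
\begin{enumerate}
\item[(a)] every isomorphism between small subgroups is induced by an element of $G$;
\item[(b)] $C(C(A))=A$ for every small $A$;
\item[(c)] for every small $B$ there is $B'\le G$ such that $B'\cong B$, $[B,B']=1$ and $B\cap B'=1$;
\item[(d)] if $e_1,e_2,x\in G\setminus\{1\}$, then $x=e_1^{z_1}e_2^{z_2}$ for some $z_1,z_2\in G$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs}
Let $G$ be suitable and $A$ small.

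\noindent
1) $C(A)\setminus\{1\}$ is dense in $K(A)$. In particular $G$ is dense in $\Aut(G)$.

\noindent
2) Every non-trivial normal subgroup of $\Aut(G)$ includes $G$.

\noindent
3) $K(A)$ contains an outer automorphism.
\end{observation}

\begin{proof}
1) By \ref{suit}(c), $C(B)\neq1$ for every small $B$. Let $f\in K(A)$ and let $B\ge A$ be small. By \ref{suit}(a) the elements of $G$ which agree with $f$ on $B$ form a coset of $C(B)$. This coset is included in $C(A)$ and has at least two members.

\noindent
2) If $f\ne1$ belongs to the normal subgroup, then so does $[x,f]\in G$ for every $x\in G$, and one of these elements is not $1$. By \ref{suit}(d), $G$ is simple.

\noindent
3) Let $G=\{x_i:i<\kappa\}$. We choose an increasing continuous chain of small subgroups $A_i$ with automorphisms $\alpha_i$ extending one another, starting with the identity of $A$. As in part (1), at least two elements of $G$ induce $\alpha_i$; let $y\ne x_i$ be one of them. Choose $z\in G$ with $z^y\ne z^{x_i}$. Let $A_{i+1}=\langle A_i,x_i,y,z\rangle$, and let $\alpha_{i+1}$ be conjugation by $y$. The union of the $\alpha_i$ belongs to $K(A)$ and differs from every $x_i$.
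\end{proof}

\begin{definition}\label{base}
Let $A$ be small.

\noindent
1) For $\alpha\in\Aut(A)$ let $V_\alpha=\{f\in\Aut(G):f\rest A=\alpha\}$. This set is open and closed.

\noindent
2) $A$ is a \emph{base} when for every $\alpha\in\Aut(A)$ and all non-empty open $V_1,V_2\subseteq V_\alpha$ there is $k\in K(A)$ such that $V_1\cap V_2^k\ne\emptyset$.
\end{definition}

\begin{claim}\label{Hsuit}
1) $\bbH$ is suitable.

\noindent
2) Every finite subgroup of $\bbH$ is a base.
\end{claim}

\begin{remark}
Claim \ref{Hsuit} is essentially known; compare \cite{So}, \cite{Rz}. We shall reuse its proof in \S5.
\end{remark}

\begin{proof}[Proof of \ref{Hsuit}]
1) Clause (a) holds by definition. For clause (b) let $x\notin A$ and $B=\langle A,x\rangle$. Embed $B\circ_AB$ into $\bbH$ over the first copy of $B$. By (a), the embedding of the second copy is conjugation by some $k$, and $k\in C(A)$. By \ref{amalg}(1), $x^k\notin B$. So $x\notin C(C(A))$.

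For clause (c) embed $B\times B$ into $\bbH$ over the first factor. For clause (d), by \ref{miller} there are $y_1,y_2\in\bbH$ such that $y_1,y_2,y_1y_2$ have the same orders as $e_1,e_2,x$. This suffices, since elements of the same order are conjugate.

\noindent
2) Let $\alpha,V_1,V_2$ be as in \ref{base}. By \ref{obs}(1) choose $x_\ell\in V_\ell\cap\bbH$. Choose a finite $B_\ell\ge\langle A,x_\ell\rangle$ such that $V_\ell$ contains every automorphism which agrees with $x_\ell$ on $B_\ell$. Conjugation by $x_\ell$ is an automorphism $f_\ell$ of $B_\ell$ extending $\alpha$.

Embed $B_1\circ_AB_2$ into $\bbH$ over $B_1$. The resulting embedding of $B_2$ is conjugation by some $k\in C(A)$. The automorphism from \ref{amalg}(2) is induced by some $y\in\bbH$. Then $y$ agrees with $f_1$ on $B_1$, and $kyk^{-1}$ agrees with $f_2$ on $B_2$. So $y\in V_1\cap V_2^k$.
\end{proof}

\section{Swaps and centralizers}

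We prove two things about the centralizer of a small subgroup. Products of two of its conjugacy classes are large (\ref{classes}), and no outer automorphism fixes it pointwise (\ref{rigid}).

\begin{convention}
In \S2 and \S3, $G$ is suitable.
\end{convention}

\begin{definition}
A \emph{swap} for $B\le G$ is an element $d\in G$ such that $[B,B^d]=1$, $B\cap B^d=1$ and $d^2\in C(B)$.
\end{definition}

\begin{claim}\label{swap}
1) Every small subgroup has a swap. A swap for $B$ is a swap for every subgroup of $B$.

\noindent
2) For every small $A$ there is a small $A^+\ge A$ such that $A\cap C(A^+)=1$.

\noindent
3) If $x,y\in C(A)$ have the same order, $A$ is small and $\langle x\rangle\cap A=\langle y\rangle\cap A=1$, then $x^w=y$ for some $w\in C(A)$.

\noindent
4) The trivial subgroup is a base.
\end{claim}

\begin{proof}
1) Let $B'$ be as in \ref{suit}(c), and apply \ref{suit}(a) to the involutory automorphism of $B\times B'$ which exchanges the factors. The second sentence is clear.

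\noindent
2) Let $A^+=\langle A,d\rangle$, where $d$ is a swap for $A$. An element of $A$ which commutes with $d$ lies in $A\cap A^d=1$.

\noindent
3) Apply \ref{suit}(a) to the isomorphism $A\times\langle x\rangle\to A\times\langle y\rangle$ which is the identity on $A$ and maps $x$ to $y$.

\noindent
4) Let $V_1,V_2$ be non-empty open sets. Choose $x_\ell\in V_\ell\cap G$, and a small $B$ containing $x_1,x_2$ such that $x_\ell K(B)\subseteq V_\ell$ for $\ell=1,2$. Let $d$ be a swap for $B$. Then $x_1x_2^d\in V_1$, and its conjugate by $d$ is $x_1^dx_2=x_2x_1^d\in V_2$.
\end{proof}

From now on $A^+$ denotes a subgroup as in \ref{swap}(2).

\begin{claim}\label{classes}
If $A$ is small and $e_1,e_2,x\in C(A^+)\setminus\{1\}$, then $x=e_1^{w_1}e_2^{w_2}$ for some $w_1,w_2\in C(A)$.
\end{claim}

\begin{proof}
By \ref{suit}(d), $x=y_1y_2$ with $y_\ell$ conjugate to $e_\ell$ in $G$. Let $d$ be a swap for $\langle A^+,y_1,y_2\rangle$. Then $y_1^d$, $y_2^d$ and $x^d$ belong to the subgroup $C(A^+)$, which meets $A$ trivially. By \ref{swap}(3) there are $z_1,z_2,w\in C(A)$ such that $y_\ell^d=e_\ell^{z_\ell}$ and $x=(x^d)^w$. Let $w_\ell=z_\ell w$.
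\end{proof}

\begin{claim}\label{rigid}
If $A$ is small and $g\in\Aut(G)$ fixes $C(A)$ pointwise, then $g$ is inner.
\end{claim}

\begin{remark}
Step $(*)_2$ below adapts the last stage of the proof of \cite[Theorem 5.1]{Sh}. The claim is also analogous to Connes' theorem that centrally trivial automorphisms of the hyperfinite ${\rm II}_1$ factor are inner. The outer automorphism group of that factor is simple too, see \cite{Co}.
\end{remark}

\begin{proof}[Proof of \ref{rigid}]
Increasing $A$, we may assume $A\ne1$. First,
\begin{enumerate}
\item[$(*)_1$] $B^g=B$ for every small $B\ge A$.
\end{enumerate}
[Why? $g$ fixes $C(B)\le C(A)$ pointwise, so it maps $C(C(B))$ onto itself. Now use \ref{suit}(b).]

Let $B\ge A^+$ be small, let $d$ be a swap for $B$, and let $w=d(d^g)^{-1}$. Then
\begin{enumerate}
\item[$(*)_2$] $x^g=x^w$ for every $x\in B$.
\end{enumerate}
[Why? We have $x^d\in C(B)\le C(A)$, hence $x^d=(x^d)^g=(x^g)^{d^g}$.]
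\begin{enumerate}
\item[$(*)_3$] $w=aa'd^k$ for some $a\in A$, $a'\in A^d$ and $k\in\mathbb Z$.
\end{enumerate}
[Why? By $(*)_1$ applied to $\langle A,d\rangle$ we have $w\in\langle A,d\rangle$. As $d$ is also a swap for $A$, it normalizes the subgroup $A\times A^d$.]
\begin{enumerate}
\item[$(*)_4$] $x^g=x^a$ for every $x\in B$.
\end{enumerate}
[Why? The element $a'$ commutes with $B$, so $x^g=(x^a)^{d^k}$. If $k$ were odd we would have $B=B^g=B^d$, contradicting $B\cap B^d=1\ne B$. So $k$ is even, and $d^k\in C(B)$.]

Since $A\cap C(A^+)=1$, at most one element of $A$ agrees with $g$ on $A^+$. So $a$ does not depend on $B$. As $B$ can be chosen to contain any given element of $G$, we get $g=a$.
\end{proof}

\section{Products of commutators}

The main point is \ref{dense}. After it, a back and forth argument passes from density to an exact equation.

\subsection{Density}

\begin{definition}
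Fix an outer $g\in\Aut(G)$. Define the continuous map $\Phi:\Aut(G)^4\to\Aut(G)$ by
\[
\Phi(u_1,v_1,u_2,v_2)=[g,u_1]^{v_1}[g,u_2]^{v_2}.
\]
If $A^g=A$, the same formula with $g\rest A$ in place of $g$ defines a map $\Aut(A)^4\to\Aut(A)$, also denoted by $\Phi$.
\end{definition}

\begin{claim}\label{dense}
If $U\subseteq\Aut(G)^4$ is open and non-empty, then $\Phi(U)$ is somewhere dense.
\end{claim}

\begin{proof}
By \ref{obs}(1) there is $(u_1,v_1,u_2,v_2)\in U\cap G^4$. Choose a small $A_0$ such that
\begin{enumerate}
\item[$(*)_1$] $u_1K(A_0)\times v_1K(A_0)\times u_2K(A_0)\times v_2K(A_0)\subseteq U$.
\end{enumerate}
For $\ell=1,2$ let
\[
b_\ell=[g,u_\ell]^{v_\ell},\qquad f_\ell=g^{u_\ell v_\ell}.
\]
Since $G$ is normal in $\Aut(G)$, we have $b_\ell\in G$, while $f_\ell$ is outer. So $A=\langle A_0,b_1,b_2\rangle$ is a small subgroup of $G$.

By \ref{rigid} there is $c_\ell\in G$ such that
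\begin{enumerate}
\item[$(*)_2$] $c_\ell^{f_\ell}\ne c_\ell$, and $c_\ell$ commutes with $A_0^{v_\ell}$, with $A^+$ and with $(A^+)^{f_\ell^{-1}}$.
\end{enumerate}
Let $e_\ell=[f_\ell,c_\ell]=(c_\ell^{f_\ell})^{-1}c_\ell$, and let $u'_\ell=u_\ell\cdot v_\ell c_\ell v_\ell^{-1}$. Then
\begin{enumerate}
\item[$(*)_3$] $e_\ell\in C(A^+)\setminus\{1\}$ and $u'_\ell\in u_\ell K(A_0)$.
\end{enumerate}
[Why? By $(*)_2$ the elements $c_\ell$ and $c_\ell^{f_\ell}$ are distinct and both commute with $A^+$. Also $v_\ell c_\ell v_\ell^{-1}$ commutes with $A_0$.]
\begin{enumerate}
\item[$(*)_4$] $[g,u'_\ell]^{v_\ell}=b_\ell e_\ell$.
\end{enumerate}
[Why? In any group $[g,uc]=[g,u][g^u,c]$. Apply this with $u=u_\ell$ and $c=v_\ell c_\ell v_\ell^{-1}$, and conjugate by $v_\ell$.]
\begin{enumerate}
\item[$(*)_5$] If $w_1,w_2\in C(A)$, then $b_1b_2\,e_1^{w_1}e_2^{w_2}\in\Phi(U)$.
\end{enumerate}
[Why? By $(*)_1$ and $(*)_3$ the tuple $(u'_1,v_1w_1,u'_2,v_2w_2)$ belongs to $U$. By $(*)_4$ its image is $(b_1e_1)^{w_1}(b_2e_2)^{w_2}$. The elements $w_1$, $w_2$ and $e_1^{w_1}$ belong to $C(A)$, so they commute with $b_1$ and $b_2$.]

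By $(*)_3$, $(*)_5$ and \ref{classes}, $\Phi(U)$ includes $b_1b_2(C(A^+)\setminus\{1\})$. By \ref{obs}(1) this set is dense in the open set $b_1b_2K(A^+)$.
\end{proof}

\begin{claim}\label{full}
Let $A$ be a base with $A^g=A$, and let $p\in\Aut(A)^4$. Let $U_p$ be the set of tuples in $\Aut(G)^4$ which extend $p$ coordinatewise. Then $\Phi(U_p)$ is a dense subset of $V_{\Phi(p)}$.
\end{claim}

\begin{proof}
The set $U_p$ is open, and it is non-empty by \ref{suit}(a). Its image is included in the closed set $V_{\Phi(p)}$. So by \ref{dense} the image is dense in a non-empty open $V\subseteq V_{\Phi(p)}$.

For $k\in K(A)$, replacing $v_1,v_2$ by $v_1k,v_2k$ preserves $U_p$ and conjugates the value of $\Phi$ by $k$. Hence $\Phi(U_p)$ is dense in every $V^k$. As $A$ is a base, the union of these sets is dense in $V_{\Phi(p)}$.
\end{proof}

\subsection{Back and Forth}

\begin{definition}
Given $h\in\Aut(G)$, let $\Psi(q)=h\Phi(q)^{-1}$ for $q\in\Aut(G)^4$. So $h=\Phi(p)\Phi(q)$ iff $\Phi(p)=\Psi(q)$.

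\noindent
1) A pair $(U,U')$ of open subsets of $\Aut(G)^4$ is \emph{matched} when $\Phi(U)$ and $\Psi(U')$ are dense in one and the same non-empty open set.

\noindent
2) The pair \emph{decides} a small subgroup $B$ when:
\begin{enumerate}
\item[(a)] the restrictions to $B$ of the eight coordinates of $(p,q)$, and of their inverses, are the same for all $(p,q)\in U\times U'$;
\item[(b)] $\Phi(p)\rest B=\Psi(q)\rest B$ for all $(p,q)\in U\times U'$.
\end{enumerate}
\end{definition}

\begin{claim}\label{step}
If $(U,U')$ is matched and $B$ is small, then some matched pair $(U_*,U'_*)$ with $U_*\subseteq U$ and $U'_*\subseteq U'$ decides $B$.
\end{claim}

\begin{proof}
Let $\Phi(U)$ and $\Psi(U')$ be dense in the non-empty open set $V$. Shrinking $V$, we may assume that all its members agree on $B$.

The set $U\cap\Phi^{-1}(V)$ is open and non-empty. Let $U_*$ be a non-empty open subset of it on which the restrictions to $B$ of the coordinates and of their inverses are constant. By \ref{dense}, $\Phi(U_*)$ is dense in a non-empty open set $V'$. Since $\Phi(U_*)\subseteq V$, the set $V'$ meets $V$, so we may assume $V'\subseteq V$.

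Now $U'\cap\Psi^{-1}(V')$ is open and non-empty; choose $U'_*$ inside it in the same way. The map $f\mapsto hf^{-1}$ is a homeomorphism, so \ref{dense} holds also for $\Psi$. Hence $\Psi(U'_*)$ is dense in a non-empty open $V''\subseteq V'$. The set $V''$ shows that $(U_*,U'_*)$ is matched. Both images are included in $V$, so the pair decides $B$.
\end{proof}

\begin{theorem}\label{countable}
Assume $G$ is countable and $A$ is small. Let $X=\Phi(K(A)^4)$.

\noindent
1) The product set $XX$ has non-empty interior.

\noindent
2) If $A$ is a base and $A^g=A$, then $XX=K(A)$.
\end{theorem}

\begin{proof}
By \ref{dense}, $X$ is dense in some non-empty open $V$. In part (2), by \ref{full} applied to the tuple of identity maps, $X\subseteq K(A)$ and we can take $V=K(A)$. So it suffices to prove $VV\subseteq XX$.

Let $h\in VV$. The open set $V\cap hV^{-1}$ is non-empty, and it shows that the pair $(K(A)^4,K(A)^4)$ is matched. Write $G$ as the union of an increasing sequence of small subgroups $B_n$. Starting from this pair, use \ref{step} to choose decreasing matched pairs $(U_n,U'_n)$ such that $(U_n,U'_n)$ decides $B_n$. Pick $(p_n,q_n)\in U_n\times U'_n$.

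Each coordinate of $(p_n,q_n)$, and also its inverse, is eventually constant on each element of $G$. So $(p_n,q_n)$ converges to some $(p,q)\in K(A)^4\times K(A)^4$. As $\Phi(p_n)$ and $\Psi(q_n)$ agree on $B_n$, continuity gives $\Phi(p)=\Psi(q)$. That is, $h=\Phi(p)\Phi(q)\in XX$.
\end{proof}

\begin{conclusion}\label{concl}
Theorem \ref{A} holds. Moreover, its parts (1) and (2) hold for every countable suitable group.
\end{conclusion}

\begin{proof}
Part (2) is \ref{countable}(2) for $A=1$, which is a base by \ref{swap}(4); note that $[g,u]^v=(g^{-1})^vg^{uv}$. So a normal subgroup which contains an outer automorphism is $\Aut(G)$. Together with \ref{obs}(2),(3) this gives part (1).

The first sentence of part (3) follows from \ref{countable}(2) and \ref{Hsuit}(2). It implies that every $g\in K(A)\setminus C(A)$ normally generates $K(A)$. Such a $g$ exists by \ref{obs}(3), so $K(A)/C(A)$ is simple.
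\end{proof}

\section{Subgroups with few conjugates}

Here $G=\bbH$. Subgroups containing an outer automorphism are handled by \ref{countable}(1), in which $g$ need not normalize $A$. For the others we use a wreath product.

\begin{claim}\label{local}
Let $A\le\bbH$ be finite, and let $N\le\Aut(\bbH)$ be normalized by $K(A)$. Then $N\le A$, or $C(A^+)\le N\le\bbH$, or $N$ is open.
\end{claim}

\begin{proof}
\emph{Case 1}: $N$ contains an outer automorphism $g$.

Then $[g,u]^v\in N$ for all $u,v\in K(A)$. By \ref{countable}(1), $N$ has non-empty interior, so it is open.

\smallskip\noindent
\emph{Case 2}: $N\le\bbH$ and there is $e\in N\setminus A$.

Let $F=\langle A,e\rangle$. Form the wreath product of the alternating group of degree $5$ with $F$, where $F$ permutes the factors as it permutes the cosets $Af$. Embed this finite group into $\bbH$ over $F$, and let $Q$ be the factor indexed by the coset $A$. Then $Q\le C(A)$ and $Q\cap A=1$. Also $Q^e$ is a different factor, so it commutes with $Q$.
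\begin{enumerate}
\item[$(*)$] $Q\le N$.
\end{enumerate}
[Why? Let $c,c'\in Q$; they normalize $N$. So $N$ contains $y=[e,c]=(c^e)^{-1}c$, and hence $[y,c']=[c,c']$. But $Q$ is perfect.]

The group $C(A^+)$ contains an involution $j$, as $A^+\times\mathbb Z/2$ embeds into $\bbH$ over $A^+$. By \ref{swap}(3), $j$ is conjugate under $C(A)$ to an involution of $Q$, so $j\in N$. By \ref{classes} with $e_1=e_2=j$ we get $C(A^+)\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In each of the cases (a), (b), (c) the group $K(A)$ normalizes $N$. For case (b), note that $[x,k]\in\bbH\cap K(A)=C(A)$ whenever $x\in\mathbf N_{\bbH}(A)$ and $k\in K(A)$. As $K(A)$ has countable index, $N$ has countably many conjugates.

Conversely, let $N$ have fewer than $2^{\aleph_0}$ conjugates. By \ref{sip} its normalizer includes $K(B)$ for some finite $B$, so \ref{local} applies to $B$. If $N\le B$, then (a) holds with $A=N$. If $N$ is open, then it has countable index and \ref{sip} gives (c).

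In the remaining case $C(B^+)\le N\le\bbH$. By \ref{obs}(1) the closure $\overline N$ includes $K(B^+)$. So by \ref{sip} we have $K(A)\le\overline N\le\mathbf N_{\Aut(\bbH)}(A)$ for some finite $A$. If $x\in\overline N\cap\bbH$, then $xk\in N$ for some $k\in K(B^+)$. Necessarily $k\in\bbH$, so $k\in C(B^+)\le N$ and $x\in N$. Thus $N=\overline N\cap\bbH$, which gives (b).
\end{proof}

\section{Other classes}

We now prove Theorem \ref{C}. Free constructions take the place of \S1. For uncountable $\kappa$ we also need a transfinite induction, and in it we use bases other than the trivial subgroup.

\begin{convention}
$\mathbf K$, $\kappa$ and $G$ are as in Theorem \ref{C}.
\end{convention}

We use the normal form theorems for HNN extensions and amalgamated free products, see \cite[Ch.~IV]{LS}. By them the given groups embed into these constructions, and torsion-freeness is preserved. So $\mathbf K$ is closed under both constructions, and clearly also under direct products.

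\begin{claim}\label{ecsuit}
1) $G$ has trivial center and is suitable.

\noindent
2) If $\kappa>\aleph_0$, then every small subgroup of $G$ is a base.
\end{claim}

\begin{proof}
1) We check the clauses of \ref{suit}.

\smallskip\noindent
\emph{Clause (a)}: That an unknown $t$ induces the given isomorphism is expressed by $<\kappa$ equations. They have a solution in an HNN extension of $G$.

\smallskip\noindent
\emph{Clause (b)}: Let $x\notin A$. In the HNN extension along the identity of $A$, the stable letter commutes with $A$ but not with $x$. So some element of $G$ does the same. For $A=1$ this shows that the center is trivial.

\smallskip\noindent
\emph{Clause (c)}: Consider the following system in the unknowns $t,u,s$, where $b,b'$ range over $<\kappa$ generators of $B$:
\[
[b,(b')^t]=1,\qquad [b^t,(b')^u]=1,\qquad [b,s]=1,\qquad b^{ts}=b^tb^u.
\]
Identify $G$ with the first factor of $G^3$. By HNN extensions adjoin $t$ and $u$ conjugating $B$ to its copies in the second and third factors, and $s$ inducing the map $(b,b',1)\mapsto(b,b',b')$ on $B\times B\times 1$. This solves the system, so there is a solution in $G$.

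For that solution $b\mapsto b^tb^u$ is a homomorphism, so the last equation holds for all $b\in B$. If $b\in B$ and $b^t\in B$, then $b^t=b^{ts}=b^tb^u$, hence $b=1$. So $B'=B^t$ is as required.

\smallskip\noindent
\emph{Clause (d)}: Choose $T\in\mathbf K$ with elements $y_1,y_2$ such that $y_1,y_2,y_1y_2$ have the orders of $e_1,e_2,x$. For this use \ref{miller}, or $T=\mathbb Z$ in the torsion-free case. Three HNN extensions of $G\times T$ make the corresponding elements conjugate. So $x=e_1^{z_1}e_2^{z_2}$ has a solution in an extension from $\mathbf K$, hence in $G$.

\smallskip\noindent
2) Repeat the proof of \ref{Hsuit}(2), with small subgroups $B_\ell$ and with $B_1*_AB_2$ in place of $B_1\circ_AB_2$. The automorphisms $f_1,f_2$ have a common extension to this group. It has cardinality $<\kappa$ and is a subgroup of $G*_AB_2\in\mathbf K$, so it embeds into $G$ over $B_1$.
\end{proof}

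\begin{proof}[Proof of Theorem \ref{C}]
For $\kappa=\aleph_0$ use \ref{ecsuit}(1) and \ref{concl}. So assume $\kappa>\aleph_0$. As in \ref{concl}, it suffices to prove part (2). Let $g$ be outer and $h\in\Aut(G)$.

\smallskip\noindent
\emph{Stage A}: An \emph{approximation} is a triple $(A,p,q)$ such that:
\begin{enumerate}
\item[(a)] $A$ is small and $A^g=A^h=A$;
\item[(b)] $p,q\in\Aut(A)^4$;
\item[(c)] $h\rest A=\Phi(p)\Phi(q)$.
\end{enumerate}
We order the approximations by extension. There is one with $A=1$. As $\kappa$ is regular, the union of an increasing chain of $<\kappa$ approximations is an approximation.

\smallskip\noindent
\emph{Stage B}: Let $(A,p,q)$ be an approximation and $x\in G$. We find an extension whose subgroup contains $x$.

By \ref{ecsuit}(2) and \ref{full}, $\Phi(U_p)$ is dense in $V_{\Phi(p)}$ and $\Phi(U_q)$ is dense in $V_{\Phi(q)}$. By clause (c) we have $hV_{\Phi(q)}^{-1}=V_{\Phi(p)}$. So $(U_p,U_q)$ is matched.

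Starting from this pair and from $B_0=\langle A,x\rangle$, use \ref{step} to choose decreasing matched pairs $(U_n,U'_n)$ and increasing small subgroups $B_n$, for $n<\omega$, such that:
\begin{enumerate}
\item[$(*)_1$] $(U_n,U'_n)$ decides $B_n$;
\item[$(*)_2$] $B_{n+1}$ includes the images of $B_n$ under $g^{\pm1}$, under $h^{\pm1}$, and under the eight coordinates of the members of $U_n\times U'_n$ and their inverses.
\end{enumerate}
By $(*)_1$ there are only finitely many images in $(*)_2$, so this is possible.

The subgroup $B=\bigcup_nB_n$ is small, and $B^g=B^h=B$. By $(*)_1$ and $(*)_2$ the decided restrictions combine to tuples $p',q'\in\Aut(B)^4$ extending $p,q$.
\begin{enumerate}
\item[$(*)_3$] $h\rest B=\Phi(p')\Phi(q')$.
\end{enumerate}
[Why? Let $b\in B$. Computing the images of $b$ under $\Phi(p')$ and under $(h\rest B)\Phi(q')^{-1}$ letter by letter involves finitely many elements of $B$, all of them in some $B_n$. So the results do not change if we replace $(p',q')$ by a member of $U_n\times U'_n$. They are therefore equal, by $(*)_1$.]

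So $(B,p',q')$ is as required.

\smallskip\noindent
\emph{Stage C}: By Stages A and B there is an increasing continuous chain of $\kappa$ approximations whose subgroups cover $G$. Its union gives $p,q\in\Aut(G)^4$ such that $h=\Phi(p)\Phi(q)$.
\end{proof}

\begin{question}
1) What is the least number which can replace eight in Theorem \ref{A}(2)?

\noindent
2) What are the normal subgroups of the automorphism groups of the uncountable canonical closures constructed in \cite{Sh}?
\end{question}

\end{document}
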